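\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ortho}{O}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Zon}{Zon}
\setlist[enumerate]{label=$(\roman*)$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Vertex-transitive zonotopes by counting pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
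\subjclass[2010]{51F15, 52B11, 52B12, 52B15}
\keywords{zonotopes, permutahedra, vertex-transitivity, reflection groups, root systems}

\begin{abstract}
We give a short proof of Winter's theorem that every vertex-transitive zonotope is a $\Gamma$-permutahedron of a finite reflection group $\Gamma$.

Given two generators $r$ and $s$ of the zonotope, we count the congruent copies of $\{r,s\}$ among the generators that sum to a vertex. Comparing this count at four vertices shows that the mirror image of $s$ in $r^\bot$ is again a generator. The same count characterizes root systems, reduced or not, among the finite centrally symmetric sets of non-zero vectors.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{zonotope} is a Minkowski sum of finitely many line segments. We are concerned with two ways in which such a polytope can look the same from all of its vertices.

\begin{definition}
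A zonotope is
\begin{enumerate}
\item \emph{vertex-transitive} if any vertex can be moved to any other by a Euclidean symmetry of the zonotope,
\item \emph{homogeneous} if it is inscribed in a sphere and its edges have equal length.
\end{enumerate}
\end{definition}

For general polytopes, vertex-transitivity says very little about the symmetry group \cite{babai}. For zonotopes it is very restrictive. Winter \cite{winter} proved that a vertex-transitive zonotope is a $\Gamma$-permutahedron, that is, the convex hull of a generic orbit of a finite reflection group $\Gamma$. He obtained the same conclusion for homogeneous zonotopes.

His proof derives the first of these results from the second. The generators of a vertex-transitive zonotope are rescaled to unit length. The new zonotope is shown to be homogeneous, so its 2-faces are regular. A rigidity statement for inscribed polygons then shows that the 2-faces of the original zonotope are vertex-transitive, and the classification of such polygons yields a root system. The return to the original zonotope can also be made with a result of Manecke and Sanyal \cite[Section 2.1]{ms}: an inscribed zonotope whose normal fan comes from a reflection arrangement is generated by a root system. This route still needs the first half of the argument in order to identify the normal fan.

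We replace all of these steps by one count. It involves no rescaling, no circumsphere and no geometry of polygons, and it does not depend on the homogeneous case. It applies directly to any two generators $r,s$ and produces the reflection of $s$ in $r^\bot$.

The translation of vertex-transitivity into the congruence of \emph{semi-stars} is taken from \cite{winter}, as are the terminology and the argument for homogeneous zonotopes. Looking at one plane at a time is also an established idea, see \cite[Lemma 2.5]{ekr} and \cite[Section 4.2]{winter}. Our contribution is the count, which we have not seen elsewhere. The only result we use without proof is the textbook fact that a finite reflection group acts regularly on its chambers.

\subsection{Overview}

Sections~\ref{sec:generators} and~\ref{sec:roots} set up the standard dictionary between zonotopes, vector configurations and reflection groups. Section~\ref{sec:main} contains the count (Lemma~\ref{lem:count}) and the main result (Theorem~\ref{thm:main}). In Section~\ref{sec:characterization} we record what the count says about arbitrary root systems, and Section~\ref{sec:open} relates it to a question on hyperplane arrangements.

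\section{Generators, vertices and symmetries}
\label{sec:generators}

Let $Z\subset\RR^d$ be a full-dimensional zonotope, translated so that $Z=-Z$. Its symmetries then fix the origin. For $X\subset\RR^d$ we write $\Aut(X)$ for the group of all $T\in\Ortho(\RR^d)$ with $TX=X$. Two sets are \emph{congruent} if an orthogonal transformation maps one onto the other.

A finite set $R\subset\RR^d\setminus\{0\}$ is \emph{reduced} if $R\cap\Span\{r\}=\{-r,r\}$ for each $r\in R$. After merging parallel segments we can write
\[
Z=\Zon(R):=\sum_{r\in R}\conv\{0,r\}
\]
with $R$ reduced. A linear functional is maximized on a Minkowski sum by maximizing it on each summand. So the face of $Z$ on which $\ip{\cdot}{c}$ is largest is
\begin{equation}\label{eq:face}
\sum_{r\in S(c)}r\;+\;\Zon(R\cap c^\bot),\qquad\text{where } S(c):=\{r\in R\mid \ip{r}{c}>0\}.
\end{equation}
In particular, every edge is a translate of $\conv\{-r,r\}$ for some $r\in R$, and every $r\in R$ occurs in this way. Hence $Z$ determines $R$. We write $R=\Gen(Z)$ and call its elements the \emph{generators} of $Z$.

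\begin{definition}
Let $R=-R\subset\RR^d\setminus\{0\}$ be finite. A vector $c$ is \emph{generic} if it is orthogonal to no element of $R$. The sets $S(c)$ with $c$ generic are the \emph{semi-stars} of $R$.
\end{definition}

\begin{proposition}\label{prop:dictionary}
Let $R=\Gen(Z)$. Then $\Aut(Z)=\Aut(R)$, and $S\mapsto\sum_{r\in S}r$ is a bijection from the semi-stars of $R$ to the vertices of $Z$ that commutes with the action of this group.
\end{proposition}

\begin{proof}
A symmetry of $Z$ permutes the edges and so preserves $R$. A symmetry of $R$ preserves $\Zon(R)$. The face \eqref{eq:face} is a vertex exactly when $c$ is generic, so the map is well-defined and onto. It is injective because, for generic $c$, the set $S(c)$ is the only subset of $R$ whose sum maximizes $\ip{\cdot}{c}$. Finally, $T\in\Aut(R)$ maps $S(c)$ to $S(Tc)$ and commutes with taking sums.
\end{proof}

\section{Root systems and permutahedra}
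\label{sec:roots}

For $r\neq0$, let $T_r$ be the orthogonal reflection with mirror $r^\bot$.

\begin{definition}
A finite set $R\subset\RR^d\setminus\{0\}$ is a \emph{root system} if $T_rs\in R$ for all $r,s\in R$. Its \emph{Weyl group} is the group generated by the $T_r$ with $r\in R$.
\end{definition}

\begin{definition}
Let $\Gamma\subset\Ortho(\RR^d)$ be a finite group generated by reflections. A \emph{$\Gamma$-permutahedron} is a polytope $\conv(\Gamma v)$, where $v$ is fixed by no reflection in $\Gamma$.
\end{definition}

We use the following classical fact \cite[Sections 1.2, 1.4, 1.8 and 1.12]{humphreys}: the Weyl group of a reduced root system $R$ is finite and acts regularly (transitively and freely) on the \emph{chambers}, the connected components of $\RR^d\setminus\bigcup_{r\in R}r^\bot$. Two generic vectors lie in the same chamber exactly when they define the same semi-star. So the action on semi-stars is regular too.

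\begin{lemma}\label{lem:permutahedron}
If $\Gen(Z)$ is a root system with Weyl group $\Gamma$, then $\Gamma$ acts regularly on the vertices of $Z$, and $Z$ is a $\Gamma$-permutahedron.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:dictionary}, the regular action on semi-stars carries over to the vertices. These therefore form a single orbit $\Gamma v$, and only the identity fixes $v$.
\end{proof}

\section{Vertex-transitive and homogeneous zonotopes}
\label{sec:main}

\subsection{Roadmap}

We have to show that $T_rs$ is a generator whenever $r$ and $s$ are. In the vertex-transitive case all semi-stars contain equally many congruent copies of $\{r,s\}$. So if exchanging $r$ for $-r$ turns one semi-star into another, then as many copies are gained as are lost. We make this exchange twice. The remaining vectors are the same both times outside the plane $\Span\{r,s\}$, and opposite inside it. Subtracting cancels everything outside the plane, and inside the plane the only vector that can make up for the loss of $\{r,s\}$ is $T_rs$.

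\subsection{The vertex-transitive case}

\begin{lemma}\label{lem:count}
A reduced set $R$ whose semi-stars are all congruent is a root system.
\end{lemma}

\begin{proof}
Let $r,s\in R$. If $s=\pm r$, then $T_rs=-s\in R$. So assume that $P:=\Span\{r,s\}$ is a plane.

\emph{Step 1: four semi-stars.}
Choose $c\in P^\bot$ orthogonal to none of the finitely many vectors in $R\setminus P$ (take $c=0$ if there are none). Choose $u\in P$ with $\ip{r}{u}=0$ and $\ip{s}{u}>0$. Put
\[
U:=\{x\in R\mid\ip{x}{c}>0\},\qquad H:=\{x\in R\cap P\mid\ip{x}{u}>0\}.
\]
For small $\varepsilon>0$ and each of the four choices of signs, the vector $c\pm\varepsilon u\pm\varepsilon^2r$ is generic, and its semi-star is the disjoint union
\begin{equation}\label{eq:four}
U\cup(\pm H)\cup\{\pm r\}.
\end{equation}

\emph{Step 2: the count.}
Call $x$ and $y$ \emph{partners} if $\{x,y\}$ is congruent to $\{r,s\}$. For $X\subseteq R$ let
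\[
\delta(X):=\#\{\text{partners of $r$ in $X$}\}-\#\{\text{partners of $-r$ in $X$}\}.
\]
Since $x\mapsto-x$ is orthogonal, $\delta(-X)=-\delta(X)$. The four sets \eqref{eq:four} are congruent, so they contain equally many pairs of partners. Comparing the two sets that contain $H$, and then the two that contain $-H$, gives
\[
\delta(U)+\delta(H)=0\qquad\text{and}\qquad\delta(U)-\delta(H)=0.
\]
Hence $\delta(H)=0$. As $r$ has the partner $s\in H$, the vector $-r$ has a partner $t\in H$.

Since $\{-r,t\}$ is congruent to $\{r,s\}$, we have $\|t\|=\|s\|$ and $\ip{t}{r}=-\ip{s}{r}$. Together with $t\in P$ and $\ip{t}{u}>0$, these conditions determine $t$, and $T_rs$ satisfies all of them. Thus $T_rs=t\in R$.
\end{proof}

\begin{theorem}[Winter \cite{winter}]\label{thm:main}
For a zonotope $Z$, the following are equivalent:
\begin{enumerate}
\item $Z$ is vertex-transitive,
\item the semi-stars of $\Gen(Z)$ are all congruent,
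\item $\Gen(Z)$ is a root system,
\item $Z$ is a $\Gamma$-permutahedron for some finite reflection group $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(i)\Rightarrow(ii)\Rightarrow(iii)\Rightarrow(iv)$ are Proposition~\ref{prop:dictionary}, Lemma~\ref{lem:count} and Lemma~\ref{lem:permutahedron}, in this order. For $(iv)\Rightarrow(i)$, note that $\Gamma$ preserves $\conv(\Gamma v)$, whose vertices all lie in the orbit $\Gamma v$.
\end{proof}

So the vertex-transitive zonotopes are exactly the zonotopes $\Zon(R)$ of reduced root systems $R$. The resulting list is given in \cite[Section 4.4]{winter}.

\subsection{The homogeneous case}

This case played no role above. Winter's argument for it is already short, and we include it so that both parts of his result are proved here.

\begin{proposition}[Winter \cite{winter}]
A homogeneous zonotope $Z$ is a $\Gamma$-permutahedron for some finite reflection group $\Gamma$.
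\end{proposition}

\begin{proof}
Let $r,s\in R:=\Gen(Z)$ span a plane $P$, and choose $c$ as in Step~1 above. By \eqref{eq:face}, a translate of $\Zon(R\cap P)$ is a face of $Z$. This centrally symmetric polygon is equilateral and inscribed in a circle, so it is a regular $2m$-gon for some $m$. Hence $R\cap P$ consists of $2m$ vectors of equal length whose polar angles, measured from $r$, are the multiples of $\pi/m$. The reflection $T_r$ sends the angle $\varphi$ to $\pi-\varphi$, so $T_rs\in R$. Thus $R$ is a root system, and Lemma~\ref{lem:permutahedron} applies.
\end{proof}

\section{Characterizing root systems by pairs}
\label{sec:characterization}

The proof of Lemma~\ref{lem:count} uses congruence only to compare numbers of pairs, and reducedness is not essential to it. This gives the following statement. The equivalence of $(i)$ and $(ii)$ appears in \cite[Section 5]{winter}, where the non-reduced case is left to the reader.

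\begin{corollary}\label{cor:pairs}
For a finite set $R=-R\subset\RR^d\setminus\{0\}$, the following are equivalent:
\begin{enumerate}
\item $R$ is a root system,
\item the semi-stars of $R$ are all congruent,
\item for any $r,s\in R$, all semi-stars of $R$ contain the same number of subsets congruent to $\{r,s\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $R$ is a root system, then $\{r/\|r\|\mid r\in R\}$ is a reduced root system with the same Weyl group and the same chambers. This group preserves $R$ and is transitive on chambers, which gives $(ii)$. Clearly $(ii)$ implies $(iii)$.

Assume $(iii)$ and let $r,s\in R$. If they are parallel, then $T_rs=-s\in R$. Otherwise let $L$ be the set of positive multiples of $r$ in $R$. If $L$ contains a vector of length $\|s\|$, we take this vector as $r$, which does not change $T_r$. Now follow the proof of Lemma~\ref{lem:count}, with $\pm L$ in place of $\{\pm r\}$ and with $\delta(X)$ summed over all vectors of $L$ in the role of $r$. We obtain $r'\in L$ and $t\in H$ such that $\{-r',t\}$ is congruent to $\{r,s\}$. Then $\|r'\|\in\{\|r\|,\|s\|\}$, so $r'=r$ by our choice of $r$. As before, $T_rs=t\in R$.
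\end{proof}

\section{A related problem}
\label{sec:open}

Let $R$ be the set of unit normals of a finite arrangement of linear hyperplanes. If the symmetry group of the arrangement is transitive on chambers, then the semi-stars of $R$ are congruent, and Lemma~\ref{lem:count} shows that we have a reflection arrangement. This consequence was noted in \cite{winter}. It is natural to weaken the hypothesis.

\begin{question}[Klivans and Swartz {\cite[Problem 13]{ks}}]
Must a finite arrangement of linear hyperplanes with pairwise congruent chambers be a reflection arrangement?
\end{question}

Ehrenborg, Klivans and Reading \cite{ekr} proved that it must for $d\le3$. We do not know the answer for $d\geq4$. A congruence between two chambers matches their walls but a priori says nothing about the other hyperplanes, so our count does not apply directly. By Corollary~\ref{cor:pairs}, it would be enough to show that each angle occurs equally often among the pairs of vectors in every semi-star.

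\end{document}
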